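\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{fct}{Fact}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
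\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Frobenius graphs and Galois groups of simple fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an infinite simple field of positive characteristic has finitely many solvable extensions of each degree, and that the generic specializations of any polynomial over it all split in one finite extension. No largeness or rank assumption is made; the proof rests on an explicit formula witnessing SOP2. In particular, the boundedness conjecture for simple fields holds in positive characteristic when the absolute Galois group is prosolvable. We also show that all non-trivial valuations on simple fields of positive characteristic have separably closed henselizations.
\end{abstract}

\section{Introduction}

A simple field of characteristic $p$ has finitely many Artin-Schreier extensions \cite{KSW}, and Boissonneau \cite{B} traced this back to a single formula, whose instances are cosets of rescaled images of $t\mapsto t^p-t$. Is there a formula that keeps the number of Kummer extensions finite as well? We find one, built from the multiplicative maps $t\mapsto t^q/t$ with $q$ a power of $p$, and obtain:

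\begin{thm}\label{solv}
Let $K$ be an infinite simple field of characteristic $p>0$. For every $n$, $K$ has only finitely many Galois extensions of degree $n$ with solvable Galois group. In particular, if the absolute Galois group of $K$ is prosolvable, then $K$ is bounded.
\end{thm}

The method is not limited to solvable extensions. Call a definable set $X\subset K^d$ \emph{non-generic} if, for some $r$, it has arbitrarily large finite families of additive translates any $r$ of which have empty intersection. Outside of such a set, Hilbert's irreducibility theorem fails in a very strong way:

\begin{thm}\label{split}
Let $K$ be an infinite simple field of characteristic $p>0$ and let $f\in K[X_1,\dots,X_d,Y]$ be monic in $Y$. There is a finite Galois extension $L/K$ such that
$$\{a\in K^d\mid f(a,Y)\text{ is separable and does not split in }L\}$$
is non-generic.
\end{thm}

This rules out any analogue of the Mordell conjecture over these fields:

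\begin{cor}\label{dense}
Let $K$ be an infinite simple field of characteristic $p>0$. Every geometrically integral $K$-variety has a Zariski dense set of points over some finite extension of $K$.
\end{cor}

Finally, in Section \ref{sec-val} we show that they behave like PAC fields with respect to valuations:

\begin{prop}\label{val}
Let $K$ be a simple field of characteristic $p>0$ and $v$ any non-trivial valuation on $K$. The henselization of $(K,v)$ is separably closed.
\end{prop}

\subsection{The boundedness conjecture}

A field is \emph{simple} if its theory is, and \emph{bounded} if it has finitely many separable extensions of each degree. A PAC field is simple iff it is bounded \cite{CP,Cha}, and it has long been conjectured that infinite simple fields are exactly the bounded PAC fields, see \cite{PW}. We are concerned with the Galois-theoretic half of this prediction:

\begin{con}\label{conj}
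Infinite simple fields are bounded.
\end{con}

Two cases are known, each under a hypothesis which provides many rational points:

\begin{fct}[\cite{PP}]
Infinite supersimple fields are bounded.
\end{fct}

\begin{fct}[\cite{PW}]
Large simple fields are bounded.
\end{fct}

Without such a hypothesis, one has control in degree $p$. Simple theories are NTP2, so the following applies to them; the finiteness is due to \cite{KSW} for simple fields and to \cite{CKS} for NTP2 fields, and the local form to \cite{B}.

\begin{fct}[{\cite[Thm.~1.1]{B}}]\label{AS}
In an infinite field of characteristic $p>0$, the formula $\exists t\;x+z=y(t^p-t)$ has TP2 iff the field has infinitely many Artin-Schreier extensions.
\end{fct}

For degrees prime to $p$, the strongest result we know of, and the work closest to ours, is the very recent theorem of Conant, Freitag, Terry and Ye:

\begin{fct}[{\cite[Thm.~1.1]{CFTY}}]\label{stable}
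Infinite stable fields of characteristic $p>0$ are separably closed.
\end{fct}

Theorem \ref{solv} is the extension of Fact \ref{stable} to simple fields, and implies it, see Remark \ref{rem-stable}. The stable case is theirs, and we claim no priority for anything our argument may share with their proof.

Theorem \ref{solv} settles the solvable case of Conjecture \ref{conj} in positive characteristic, including all separable extensions of degree at most $4$. We do not prove the whole conjecture, even in positive characteristic, and we do not prove that these fields are PAC. Remark \ref{gap} describes the case that remains.

\subsection{Frobenius as a parameter}

Our argument resembles that of \cite{B} in one respect: instead of applying a global chain condition, we write down one formula defining cosets of subgroups, and exhibit by hand a pattern for it. The natural candidate is
$$\exists t\neq 0\;\;x=y\,t^{q-1}.$$
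When there are enough Kummer extensions and $q$ varies, these cosets form a tree. But the exponent $q$ is not a parameter, so this is not one formula.

The main work is to turn $q$ into a parameter. If $u+a$ is separably related to some Galois extension, then so is $u^q+a^q$ to the same one; for instance, for $q\equiv1\bmod\ell$,
$$\frac{u^q+b}{u+a}\text{ is an $\ell$\textsuperscript{th} power whenever }b=a^q\text{ and }u+a\neq0.$$
This condition on $(a,b)$ mentions $q$ only through the parameter $u^q$. In a simple field with too many extensions, a bounded number of such conditions force $b=a^q$, with a bound that does not depend on $q$. The formula above then has SOP2, unless the absolute Galois group is pro-$p$ up to constants, and that last case is handled by Fact \ref{AS}.

Some of these ingredients have a history. Over finite fields, powers of the Frobenius are characterized by their difference quotients in the theorems of Carlitz \cite{Car} and McConnel \cite{McC}. Defining them by finitely many Frobenius-invariant conditions goes back to Pheidas' work on Hilbert's tenth problem \cite{Phe}. Using the Frobenius as a definable symmetry of a tame field is an idea of Wagner \cite{Wmin}.

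\section{NSOP2 fields}

Throughout, $K$ is an infinite field of characteristic $p>0$, possibly with extra structure, and $q$ denotes a power of $p$. Powers of tuples are taken coordinatewise. We write $K^{(s)}$ for the subfield of $p^s$-th powers, $(K^\times)^n$ for the group of $n$-th powers, $\wp(t)=t^p-t$, and $\Gal(K)$ for the absolute Galois group.

\subsection{The tree property SOP2}

\begin{dfn}[\cite{DS}]
A formula $\phi(x;y)$ has SOP2 if there are $(c_\eta)_{\eta\in2^{<\omega}}$ such that $\{\phi(x;c_{\nu\restriction i})\mid i<\omega\}$ is consistent for every $\nu\in2^\omega$, while $\phi(x;c_\eta)\wedge\phi(x;c_{\eta'})$ is inconsistent whenever $\eta$ and $\eta'$ are incomparable. A theory is NSOP2 if no formula has SOP2.
\end{dfn}

By compactness, it suffices to find such trees of every finite height. Simple theories are NSOP2 and NTP2, and do not have the strict order property. Simplicity, NSOP2 and NTP2 all pass to interpretable structures, in particular to finite extensions of $K$.

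\subsection{Tracking the Frobenius}

To accommodate imperfect fields, we ask for a little less than a uniform definition of the graphs of $x\mapsto x^q$.

\begin{dfn}\label{track}
A formula $\theta(x,y;z)$ \emph{tracks the Frobenius} in $K$ if for every $q$ there are a tuple $e$ in $K$ and $s<\omega$ such that:
\begin{enumerate}
\item for all $a,b\in K$, $\theta(a,b;e)$ implies $b=a^q$;
\item $\theta(a,a^q;e)$ holds for all $a\in K^{(s)}$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{up}
If some formula tracks the Frobenius in $K$, then the same is true in every finite extension $L=K(\alpha)$, with its structure interpreted in $K$.
\end{lem}

\begin{proof}
Let $n=[L:K]$, let $\theta$ track the Frobenius in $K$, and let $\theta_L(x,y;z,w,w')$ say that there are $x_i,y_i\in K$, for $i<n$, with
$$x=\sum_{i<n}x_iw^i,\qquad y=\sum_{i<n}y_iw'^i,\qquad \bigwedge_{i<n}\theta(x_i,y_i;z).$$
Given $q$, take $e$ and $s$ as in Definition \ref{track} and put $\beta=\alpha^{p^s}$. The instance $\theta_L(x,y;e,\beta,\beta^q)$ implies $y=x^q$. It holds of $(a,a^q)$ for all $a\in L^{(s)}$, because $L^{(s)}=\sum_{i<n}K^{(s)}\beta^i$.
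\end{proof}

\subsection{Kummer extensions and local SOP2}

We can now write down the multiplicative counterpart of the formula in Fact \ref{AS}.

\begin{prop}[Local SOP2]\label{local}
Suppose $\theta$ tracks the Frobenius in $K$. Let $\ell\neq p$ be a prime and $\mu$ the group of roots of unity of $K$. If $K^\times\neq\mu\cdot(K^\times)^\ell$, then
$$\psi(x;y,z)\colon\ \exists t\,\exists t'\;\big(t\neq0\wedge\theta(t,t';z)\wedge xt=yt'\big)$$
has SOP2.
\end{prop}

\begin{proof}
Take $g\in K^\times\setminus\mu\cdot(K^\times)^\ell$. We first check that for $n\geqslant1$ and $j\geqslant0$,
\begin{equation}\label{order}
g^n\in(K^\times)^{\ell^j}\ \Longrightarrow\ \ell^j\text{ divides }n.
\end{equation}
Otherwise $n=\ell^in'$ with $i<j$ and $n'$ prime to $\ell$. From $g^n=\gamma^{\ell^j}$ we get $g^{n'}\in\mu\gamma^{\ell^{j-i}}$, and so $g\in\mu\cdot(K^\times)^\ell$, a contradiction. Note that $g^{p^s}$ satisfies the same hypothesis as $g$, for any $s$.

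Put $q_0=p$ and $n_i=q_i-1$, where $q_{i+1}>1$ is a power of $p$ congruent to $1$ modulo $\ell n_i$. Thus $\ell n_i$ divides $n_{i+1}$. Fix a height $h$, and for $i\leqslant h$ let $e_i$ be the parameter given by Definition \ref{track} for $q_i$. Replacing $g$ by $g^{p^s}$ for $s$ large, we may assume that $\theta(a,a^{q_i};e_i)$ holds for all $a\in g^{\mathbb Z}$ and $i\leqslant h$.

For $\eta\in2^i$ with $i\leqslant h$, put $m_\eta=\sum_{j<i}\eta(j)n_j$, and let $X_\eta$ be the set defined by $\psi(x;g^{m_\eta},e_i)$. The two clauses of Definition \ref{track} give
$$g^{m_\eta+n_i\mathbb Z}\ \subset\ X_\eta\ \subset\ g^{m_\eta}(K^\times)^{n_i}.$$

\paragraph{Branches:} if $\nu\in2^h$ extends $\eta\in2^i$, then $n_i$ divides $m_\nu-m_\eta$. So $g^{m_\nu}$ lies in $X_\eta$ for every initial segment $\eta$ of $\nu$.

\paragraph{Incomparable nodes:} suppose that $\eta$ and $\eta'$ first differ at $j$. Both have length at least $j+1$, and $m_\eta-m_{\eta'}\equiv\pm n_j$ modulo $n_{j+1}$. If $X_\eta$ met $X_{\eta'}$, we would get $g^{n_j}\in(K^\times)^{n_{j+1}}$. As $n_{j+1}$ is divisible by a higher power of $\ell$ than $n_j$ is, this contradicts (\ref{order}).
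\end{proof}

\begin{cor}\label{prop-p}
If $K$ is NSOP2 and some formula tracks the Frobenius in $K$, then $\Gal(K\Fpbar)$ is a pro-$p$ group.
\end{cor}

\begin{proof}
If it is not, some finite extension $F$ of $K\Fpbar$ has a cyclic extension of prime degree $\ell\neq p$. By Kummer theory, some $g\in F$ is not an $\ell$-th power in $F$. Every root of unity is an $\ell$-th power in $F$, so in the field $L=K(g)$, the element $g$ is not a root of unity times an $\ell$-th power. By Lemma \ref{up} and Proposition \ref{local}, $L$ has SOP2, and so does $K$.
\end{proof}

The Artin-Schreier formula takes care of what is left. We will use the following observation twice.

\begin{lem}\label{count}
Suppose that each finite separable extension of $K$ has finitely many cyclic extensions of each prime degree. Then $K$ has finitely many Galois extensions of degree $n$ with solvable group, for every $n$. If moreover $\Gal(K)$ is prosolvable, $K$ is bounded.
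\end{lem}

\begin{proof}
Such an extension is reached from $K$ by at most $n$ cyclic steps, each of prime degree dividing $n$, and there are finitely many choices at each step. For the last claim, a separable extension of degree $n$ lies in a Galois extension of degree at most $n!$.
\end{proof}

\begin{cor}\label{trackbdd}
If $K$ is simple and some formula tracks the Frobenius in $K$, then $K$ is bounded.
\end{cor}

\begin{proof}
By Corollary \ref{prop-p}, $\Gal(K)$ has a normal pro-$p$ subgroup with procyclic quotient, so it is prosolvable. Let $L/K$ be finite and separable. A cyclic extension of $L$ of prime degree $\ell\neq p$ is fixed by the pro-$p$ group $\Gal(L\Fpbar)$; it therefore lies in $L\Fpbar$, so there is at most one. There are finitely many of degree $p$ by Fact \ref{AS}. Now apply Lemma \ref{count}.
\end{proof}

\section{Simple fields}

In this section $K$ is simple, and $\KK\succcurlyeq K$ is a monster model of its theory $T$. We write
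$$k=\bigcap_{s<\omega}\KK^{(s)}.$$
This is a perfect subfield of $\KK$, type-definable over $\emptyset$, and infinite by saturation. If $K$ is perfect, then $k=\KK$.

\subsection{Generic types}

Let $G$ be an infinite subgroup of $(\KK^d,+)$, type-definable over $\emptyset$, and let $A$ be a small set. An element $g\in G$ is \emph{generic in $G$ over $A$} if $g+h\ind Ah$ for every $h\in G$ with $g\ind_Ah$. A partial type $X\subset G$ over $A$ is generic in $G$ if it contains such an element. We use the following standard properties.

\begin{fct}[{\cite[\S3]{Pil}, \cite[Ch.~4]{Wsim}}]\label{gen}\
\begin{enumerate}
\item Generics exist over any $A$. If $g$ is generic over $A$, then $g\ind A$ and $g\notin\acl(A)$. For $A\subset B$, $g$ is generic over $B$ iff it is generic over $A$ and $g\ind_AB$.
\item Genericity over $A$ is preserved by translation by elements of $G\cap\dcl(A)$, and by $A$-definable group isomorphisms.
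\item A partial type $X\subset G$ over $A$ is generic in $G$ iff no translate $X+h$, with $h\in G$, divides over $A$.
\item The stratified local ranks $D^*_\delta$ of $(\KK^d,+)$ take finite values and are monotone. The rank of a partial type is the least rank of a formula it implies, and the condition $D^*_\delta(\phi(x,b))\geqslant r$ is type-definable in $b$. An element $g\in G$ is generic in $G$ over $A$ iff $D^*_\delta(\tp(g/A))=D^*_\delta(G)$ for all $\delta$.
\end{enumerate}
\end{fct}

By item 3 and compactness, a $K$-definable set is non-generic in the sense of the introduction iff it contains no generic of $\KK^d$ over $K$.

\begin{lem}\label{limit}
For $s<\omega$, let $g_s$ be generic in $(\KK^{(s)})^d$ over $Ab_s$. Let $(g,b)$ realize the limit of the types $\tp(g_sb_s/A)$ along a non-principal ultrafilter. Then $g$ is generic in $k^d$ over $Ab$.
\end{lem}

\begin{proof}
Clearly $g\in k^d$. Let $\phi(x,y)$ be a formula over $A$ which holds of $(g,b)$. For almost all $s$ it holds of $(g_s,b_s)$, and then
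$$D^*_\delta(\phi(x,b_s))\geqslant D^*_\delta\big((\KK^{(s)})^d\big)\geqslant D^*_\delta(k^d).$$
By type-definability, $D^*_\delta(\phi(x,b))\geqslant D^*_\delta(k^d)$. We conclude by Fact \ref{gen}.4.
\end{proof}

\subsection{Frobenius-invariant equivalence relations}

Let $E$ be a $K$-definable equivalence relation on $\KK^m\times\KK^d$, and write $[c,x]$ for the class of $(c,x)$, seen as an imaginary element. We say that $E$ is \emph{Frobenius-invariant} if
$$[c,x]=[c^p,x^p]\quad\text{for all }c,x.$$
The example to keep in mind is the following: $c$ lists the coefficients of a polynomial $f(X,Y)$, and $[c,x]$ is the splitting field of $f(x,Y)$.

\begin{prop}\label{key}
Let $E$ be Frobenius-invariant, let $c\in k^m$, and let $A$ be a small set containing $K$ and $c$. Suppose that some $x$, generic in $k^d$ over $A$, satisfies $[c,x]\notin\acl^{\mathrm{eq}}(A)$. Then some formula tracks the Frobenius in $\KK$.
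\end{prop}

\begin{proof}
We locate a scalar $a$ by the classes of the points $u_i+a\lambda_i$ on finitely many fixed lines. As the Frobenius does not change these classes, they also locate $a^q$.

\paragraph{Step 1: separating along lines.}
Let $\lambda$ be generic in $k^d$ over $Ax$, and let $(x_i,\lambda_i)_{i<|T|^+}$ be a Morley sequence over $A$ in $\tp(x,\lambda/A)$. Let $\epsilon\in k^\times$. By local character and independence of the sequence, $\epsilon\ind_Ax_i\lambda_i$ for some $i$. Then $\lambda_i$ is generic over $Ax_i\epsilon$, and so is $x_i+\epsilon\lambda_i$ by Fact \ref{gen}.2. In particular $x_i+\epsilon\lambda_i\ind_Ax_i$. If we had $[c,x_i+\epsilon\lambda_i]=[c,x_i]$, this class would be independent from itself over $A$, hence algebraic over $A$, which it is not.

So no $\epsilon\in k^\times$ satisfies $[c,x_i+\epsilon\lambda_i]=[c,x_i]$ for all $i$. By compactness, there are $s<\omega$ and finitely many indices, which we rename $1,\dots,N$, such that:
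\begin{equation}\label{sep}
\text{for all non-zero }\epsilon\in\KK^{(s)},\text{ there is }i\leqslant N\text{ with }[c,x_i+\epsilon\lambda_i]\neq[c,x_i].
\end{equation}
From now on, $s$ and $N$ are fixed, and $\bar x,\bar\lambda$ denote these $N$-tuples.

\paragraph{Step 2: a generic set of scalars is located.}
Let $a$ be generic in $k$ over $A\bar x\bar\lambda$, and put $u_i=x_i-a\lambda_i\in k^d$. Let $W$ be the set of all $w\in\KK$ such that
$$\text{for all non-zero }\epsilon\in\KK^{(s)},\text{ there is }i\leqslant N\text{ with }[c,u_i+(w+\epsilon)\lambda_i]\neq[c,u_i+w\lambda_i].$$
This set is definable over $A\bar u\bar\lambda$, and it contains $a$ by (\ref{sep}).

The elements $a,\lambda_1,\dots,\lambda_N,x_1,\dots,x_N$ are independent over $A$, so $x_i$ is generic over $Aa\bar\lambda x_{<i}$. Hence so is its translate $u_i$, and thus $u_i\ind_Aa\bar\lambda u_{<i}$. Together with $\bar\lambda\ind_Aa$, transitivity gives $\bar u\bar\lambda\ind_Aa$. So $a$ is generic over $A\bar u\bar\lambda$, and $W\cap k$ is generic in $k$.

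\paragraph{Step 3: the Frobenius on this set.}
Let $\theta_0(v,w;c',\bar u',\bar\lambda')$ be the formula
$$v,w\in\KK^{(s)}\ \wedge\ w\in W\ \wedge\ \bigwedge_{i\leqslant N}[c',u'_i+v\lambda'_i]=[c,u_i+w\lambda_i].$$
It does not depend on $q$; its fixed parameters can be absorbed into the parameter variables. Given $q$, let $e_q=(c',\bar u',\bar\lambda')$ be the $q$-th root of $(c,\bar u,\bar\lambda)$, which exists because $k$ is perfect. By Frobenius-invariance, for all $v\in\KK$,
$$[c',u_i'+v\lambda_i']=[c,u_i+v^q\lambda_i].$$
If $\theta_0(v,w;e_q)$ holds, then $\epsilon=v^q-w$ lies in $\KK^{(s)}$ and changes none of the classes $[c,u_i+w\lambda_i]$. As $w\in W$, this forces $w=v^q$. Conversely, $\theta_0(w^{1/q},w;e_q)$ holds for all $w\in W\cap k$.

\paragraph{Step 4: the Frobenius on $k$.}
Write $X=W\cap k$. We claim that each $b\in k$ can be written
$$b=\frac{w_1-w_2}{w_3-w_4}\quad\text{with }w_1,\dots,w_4\in X\text{ and }w_3\neq w_4.$$
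Let $B=A\bar u\bar\lambda b$. As $X$ is generic, it contains a $B$-indiscernible sequence $(y_j)_{j<\omega}$ of distinct elements. The translate $X-by_0$ does not divide over $B$, so it meets $X-by_1$. This gives $w_1-by_0=w_2-by_1$ for some $w_1,w_2\in X$, and proves the claim.

Let $\theta(v,w;z)$ say that there are $v_1,\dots,v_4,w_1,\dots,w_4$ with $v_3\neq v_4$ and
$$\bigwedge_{j\leqslant4}\theta_0(v_j,w_j;z),\qquad v(v_3-v_4)=v_1-v_2,\qquad w(w_3-w_4)=w_1-w_2.$$
By Step 3, $\theta(v,w;e_q)$ implies $w=v^q$. For $v\in k$, applying the claim to $b=v^q$ and taking $v_j=w_j^{1/q}$ shows that $\theta(v,v^q;e_q)$ holds. By compactness, it holds for all $v\in\KK^{(s')}$, for some $s'$ depending on $q$. So $\theta$ tracks the Frobenius.
\end{proof}

\begin{thm}\label{main}
Let $K$ be simple and not bounded, let $E$ be Frobenius-invariant, and let $c\in K^m$. Then there are $z_1,\dots,z_r\in K^m\times K^d$ such that the set of $x$ for which $(c,x)$ is equivalent to none of them is non-generic.
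\end{thm}

\begin{proof}
Suppose not, and consider the partial type in $x$ saying that $(c,x)$ is equivalent to no tuple from $K$. All its finite parts are generic, so it is generic by Fact \ref{gen}.3. Let $x$ realize it and be generic in $\KK^d$ over $K$. As $K$ is a model, $[c,x]\notin\acl^{\mathrm{eq}}(K)$. So if $(x_j)_{j<\omega}$ is a Morley sequence in $\tp(x/K)$, the classes $[c,x_j]$ are pairwise distinct.

We now move this situation into $k$. For each $s$, the sequence $(x_j^{p^s})_{j<\omega}$ is indiscernible over $K$, its terms are generic in $(\KK^{(s)})^d$ over $K$, and the classes $[c^{p^s},x_j^{p^s}]=[c,x_j]$ are pairwise distinct. Let $(c',(x'_j)_{j<\omega})$ realize the limit of the types of $(c^{p^s},(x_j^{p^s})_{j<\omega})$ over $K$ along a non-principal ultrafilter, and put $A=Kc'$. Then $c'\in k^m$, and $x'_0$ is generic in $k^d$ over $A$ by Lemma \ref{limit}. Since each $c^{p^s}$ lies in $K$, the sequence $(x_j')$ is $A$-indiscernible. The classes $[c',x'_j]$ are pairwise distinct, so $[c',x_0']\notin\acl^{\mathrm{eq}}(A)$.

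By Proposition \ref{key} and Corollary \ref{trackbdd}, $\KK$ is bounded. The extension $\KK/K$ is regular, so $K$ is bounded too, a contradiction.
\end{proof}

\subsection{Generic splitting}

\begin{proof}[Proof of Theorem \ref{split}]
Let $n=\deg_Yf$. If $K$ is bounded, take for $L$ the compositum of all separable extensions of degree at most $n$. So assume that it is not.

Write $f=f_c$, where $c\in K^m$ lists the coefficients of $f-Y^n$. Declare $(c_1,x_1)$ and $(c_2,x_2)$ equivalent if $f_{c_1}(x_1,Y)$ and $f_{c_2}(x_2,Y)$ are either both inseparable, or both separable with the same splitting field. This is a definable relation, since splitting fields have degree at most $n!$. The roots of $f_{c_1^p}(x_1^p,Y)$ are the $p$-th powers of those of $f_{c_1}(x_1,Y)$, and $\KK(\alpha^p)=\KK(\alpha)$ for $\alpha$ separable over $\KK$. So the relation is Frobenius-invariant.

Let $z_1,\dots,z_r$ be given by Theorem \ref{main}. The compositum $L$ of the splitting fields over $K$ of the separable polynomials they code is as required.
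\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
We may assume that the variety has dimension $d\geqslant1$. Its function field is separably generated, so it is birational to a geometrically integral hypersurface $f(X_1,\dots,X_d,Y)=0$ with $f$ monic and separable in $Y$. Let $L$ be given by Theorem \ref{split}.

The zero set $Z$ of a non-zero $g\in K[X_1,\dots,X_d]$ is non-generic. Indeed, take $h_0,h_1,\ldots\in\KK^d$ with all coordinates algebraically independent over $K$. A point common to $d+1$ of the sets $Z+h_j$ would bound the transcendence degree of the corresponding $h_j$ by $d+(d+1)(d-1)<d(d+1)$, which is impossible.

So a generic point of $\KK^d$ over $K$ avoids $Z$, the zero set of the discriminant of $f$, and the exceptional set of Theorem \ref{split}. As $K\preccurlyeq\KK$, there is $a\in K^d$ with $g(a)\neq0$ such that $f(a,Y)$ splits in $L$. Thus the $L$-points of the hypersurface have Zariski dense projection to $\mathbb A^d$, and so they are Zariski dense.
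\end{proof}

\subsection{Kummer finiteness of simple fields}

\begin{cor}\label{kummer}
An infinite simple field of characteristic $p>0$ has finitely many cyclic extensions of each prime degree $\ell$.
\end{cor}

\begin{proof}
For $\ell=p$ this is Fact \ref{AS}. Let $\ell\neq p$. After a finite extension, we may assume that $K$ contains the $\ell$-th roots of unity. Let $L$ be given by Theorem \ref{split} for $f=Y^\ell-X$. Take $b\in K^\times$ and $x$ generic in $\KK$ over $K$. Both $x$ and $bx$ are generic, so both are $\ell$-th powers in $L\KK$, and so is $b$. As $L\KK/L$ is regular, $b$ is an $\ell$-th power in $L$. By Kummer theory, all cyclic extensions of $K$ of degree $\ell$ lie in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solv}]
Apply Corollary \ref{kummer} to all finite extensions of $K$, and then Lemma \ref{count}.
\end{proof}

\begin{rem}\label{rem-stable}
The additive and multiplicative groups of an infinite stable field are connected \cite[Ch.~5]{Poi}. So if $K$ is stable, Corollary \ref{kummer} shows that no finite extension of $K$ has an Artin-Schreier or a Kummer extension. Hence $K$ is separably closed, which is Fact \ref{stable}.

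Unlike Artin-Schreier finiteness, Corollary \ref{kummer} does not extend to NTP2 fields. If $\Gamma$ is $p$-divisible and $\Gamma/\ell\Gamma$ is infinite, then $\Fpbar((\Gamma))$ is NIP \cite{AJ} and has infinitely many Kummer extensions of degree $\ell$.
\end{rem}

\begin{rem}\label{gap}
Apply Theorem \ref{split} to $Y^n+X_1Y^{n-1}+\dots+X_n$. For all but finitely many separable extensions of degree $n$, the set of polynomials defining that extension is non-generic. In supersimple fields and in large simple fields these sets are always generic, which is how boundedness is proved in \cite{PP,PW}. To prove Conjecture \ref{conj} in positive characteristic, it remains to exclude an infinite supply of non-solvable extensions of the same degree, each defined only by a non-generic set of polynomials. We do not know how to do this. It does not follow formally from Theorem \ref{solv}: there are unbounded fields all of whose finite extensions $L$ have finite quotients $L^\times/(L^\times)^n$, see \cite{FJ}.
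\end{rem}

\section{Valuations on simple fields}\label{sec-val}

By a theorem of Frey and Prestel, non-trivial valuations on PAC fields have separably closed henselizations \cite[\S11.5]{FA}. Dittmann extended this to a class which includes large simple fields, in the appendix to \cite{PW}; see also \cite{Kru} for superrosy fields of positive characteristic. Corollary \ref{kummer} lets us do without largeness, since it makes certain open subgroups definable. Recovering a valuation topology from such a subgroup is an idea of Koenigsmann \cite{Koe}. Note that the valuation is not assumed to be definable.

\begin{proof}[Proof of Proposition \ref{val}]
As $v$ is non-trivial, $K$ is infinite. Extend $v$ to the separable closure and take all henselizations there. Suppose that some finite Galois extension $N/K$ is not contained in $K^h$. Choose a subgroup of prime order $\ell$ in $\Gal(NK^h/K^h)\subset\Gal(N/K)$, and let $L_0$ be its fixed field in $N$. Then $NL_0^h/L_0^h$ has degree $\ell$. Let $L=L_0$ if $\ell=p$; otherwise let $L$ be obtained from $L_0$ by adjoining the $\ell$-th roots of unity. As $[L^h:L_0^h]$ is prime to $\ell$, the extension $NL/L$ is cyclic of degree $\ell$ and is not contained in $L^h$.

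Let $\mathcal O$ be the valuation ring of $L$ and $\mathfrak m$ its maximal ideal. We find a non-empty open subset $B\subset\mathcal O$ which is definable in the field $L$.

\paragraph{Case $\ell\neq p$:} let $H=L^\times\cap((L^h)^\times)^\ell$. By Kummer theory, it is a proper subgroup of $L^\times$. It contains $(L^\times)^\ell$, which has finite index by Corollary \ref{kummer}, so it is definable. It contains $1+\mathfrak m$ by Hensel's lemma, so its cosets are open. Put
$$B=\{x\in L^\times\mid x\notin H\text{ and }1+x\in H\}.$$
This set is definable and open. It contains $cy^\ell$ for $c\in L^\times\setminus H$ and $y\neq0$ of large enough value. If $v(x)<0$, then $(1+x)/x\in H$, so $x\notin B$. Thus $B\subset\mathcal O$.

\paragraph{Case $\ell=p$:} let $H=L\cap\wp(L^h)$. It is a proper additive subgroup of $L$. It contains $\wp(L)$, which has finite index by Fact \ref{AS}, so it is definable. It contains $\mathfrak m$, so its cosets are open. The set $B=\{x\in L^\times\mid 1/x\notin H\}$ is then definable, open, non-empty and contained in $\mathcal O$.

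\medskip
In both cases, pick $b\in B$ and put $U=B-b$. There is $c\in L^\times$ with $c\mathcal O\subset U\subset\mathcal O$. For any non-zero $\epsilon\in c\mathfrak m$ we have
$$\epsilon U\subset\epsilon\mathcal O\subsetneq c\mathcal O\subset U.$$
So the uniformly definable sets $\epsilon^nU$ form a strictly decreasing chain, and $L$ has the strict order property. This contradicts the simplicity of $K$.
\end{proof}

\begin{cor}
Every non-trivial valuation on a simple field of positive characteristic has divisible value group and algebraically closed residue field.
\end{cor}

\begin{proof}
The henselization is an immediate extension, and non-trivially valued separably closed fields have both properties.
\end{proof}

\end{document}
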